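\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pt}{\partial_t}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[Stabilization with Tame Dampings]{Stabilization of Damped Waves on Compact Manifolds with Tame Dampings}
\author{Claude}
\date{Autonomous unpublished manuscript}

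\begin{abstract}
Burq and G\'erard conjectured that a bounded damping strongly stabilizes the wave equation if and only if it satisfies their generalized geometric control condition. We prove this on every compact Riemannian manifold, in every dimension $d\ge2$, for a closed algebra of rough dampings which we call tame. This algebra contains the indicator functions of sets with porous boundary, such as Lipschitz domains, and the bounded functions in $W^{s,p}$ with $sp\ge d-1$. On surfaces it contains the bounded functions in $H^{1/2}$ and in $BV$. The theorem covers the cases treated earlier on spheres, Zoll surfaces of revolution and flat tori. It also shows that on any Zoll manifold, every domain with totally geodesic boundary stabilizes waves. For arbitrary bounded dampings the conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem of Stabilization and Main Result}

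Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $d\ge2$, with empty boundary. Given $0\le a\in L^\infty(M)$, we study the damped wave equation
\begin{equation}\label{eq:damped}
\begin{cases}
(\pt^2-\Delta+a\pt)u=0,\\
(u,\pt u)_{t=0}\in H^1(M)\times L^2(M),
\end{cases}
\end{equation}
whose energy $E(u,t)=\frac12\|\nabla u(t)\|_{L^2}^2+\frac12\|\pt u(t)\|_{L^2}^2$ does not increase. As in~\cite{Zhu}, the damping $a$ is said to \emph{strongly stabilize}~\eqref{eq:damped} if there are $C,\beta>0$ such that $E(u,t)\le Ce^{-\beta t}E(u,0)$ for all solutions and all $t\ge0$.

For continuous $a$, this happens exactly when every geodesic meets $\{a>0\}$, by the work of Rauch--Taylor~\cite{RT} and Bardos--Lebeau--Rauch~\cite{BLR}. For discontinuous $a$, a geodesic which only grazes the damped region may or may not be an obstruction. The following theorem, proved in~\cite{Zhu}, gives two cases where it is not.

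\begin{thm}[Lebeau, Zhu]\label{thm:Zhu}
The indicator function of a hemisphere of $\mathbb S^d$ strongly stabilizes~\eqref{eq:damped}. The same is true of the indicator function of one side of the equator on a Zoll surface of revolution.
\end{thm}

Burq and G\'erard~\cite{BG} proposed a general explanation. All geodesics will have unit speed, $|\cdot|$ will denote volume, and $\T_r(\gamma)$ will be the set of points at distance less than $r$ from a geodesic segment $\gamma$. Their \emph{generalized geometric control condition} asks that, for some $T>0$,
\begin{equation}\label{GGCC}\tag{GGCC}
\liminf_{r\to0}\ \inf_{\gamma}\ \frac1{|\T_r(\gamma)|}\int_{\T_r(\gamma)}a\d x>0,
\end{equation}
where $\gamma$ runs over the geodesic segments of length $T$.

\begin{thm}[Burq--G\'erard {\cite[Section~5]{BG}}]\label{thm:necessary}
If $0\le a\in L^\infty(M)$ strongly stabilizes~\eqref{eq:damped}, then $a$ satisfies~\eqref{GGCC}.
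\end{thm}

They conjectured that the converse always holds. Apart from Theorem~\ref{thm:Zhu}, the results known to us which go beyond the classical condition all concern flat tori.
\begin{itemize}
\item Burq and G\'erard~\cite{BG} proved the conjecture on $\mathbb T^2$ for positive linear combinations of indicator functions of polygons.
\item Rouveyrol~\cite{Rouveyrol} considered polyhedra in $\mathbb T^d$, $d\ge3$. He gave a sufficient condition, and showed by an example that it is not necessary.
\item Jaye and Sethi~\cite{JS} recently proved the conjecture on $\mathbb T^2$ for dampings in $H^{1/2}\cap L^\infty$. This class allows nowhere dense damped regions, but it contains no indicator function of a polygon.
\end{itemize}

We make no assumption on $M$, and we work with a class of dampings containing all of the above.

\begin{defn}\label{def:tame}
A real function $a\in L^\infty(M)$ is \emph{tame} if for every $\delta>0$ there exist $\kappa\in(0,1)$ and measurable sets $X_r,Z_r\subset M$, defined for all small $r>0$, such that
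\begin{enumerate}
\item $|a(x)-a(y)|\le\delta$ whenever $x\notin X_r$, $y\notin Z_r$ and $\dist(x,y)<\kappa r$;
\item $|X_r\cap\T_r(\gamma)|\le\delta r^{d-1}$ for every geodesic segment $\gamma$ of length $1$;
\item $|Z_r|=o(r^{d-1})$ as $r\to0$.
\end{enumerate}
\end{defn}

Null sets can be added to $X_r$ and $Z_r$, so the choice of a representative of $a$ does not matter. Recall that a set is \emph{porous} if, for some $\alpha>0$, every ball of small radius $\ell$ contains a ball of radius $\alpha\ell$ disjoint from the set. Finite unions of compact Lipschitz hypersurfaces are porous, and so are fractal curves such as the von Koch snowflake. The next proposition is proved in Appendix~\ref{sec:tame}.

\begin{prop}\label{prop:tame}
The tame functions form a closed subalgebra of $L^\infty(M,\R)$. It contains
\begin{enumerate}
\item the continuous functions;
\item the indicator function of every set with porous boundary;
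\item $W^{s,p}(M)\cap L^\infty(M)$, if $0<s<1\le p<\infty$ and $sp\ge d-1$;
\item $BV(M)\cap L^\infty(M)$, if $d=2$.
\end{enumerate}
\end{prop}

Our main result is the following.

\begin{thm}\label{thm:main}
A tame damping $a\ge0$ strongly stabilizes~\eqref{eq:damped} if and only if it satisfies~\eqref{GGCC}.
\end{thm}

\begin{rem}
Taking $d=p=2$ and $s=1/2$ extends the stabilization result of~\cite{JS} from the flat torus to all compact surfaces. For the polyhedra of~\cite{Rouveyrol} we obtain a necessary and sufficient condition in every dimension. By Proposition~\ref{prop:resolvent} below, the sufficiency part also holds for any $a\in L^\infty(M)$ lying above a non-negative tame function which satisfies~\eqref{GGCC}.
\end{rem}

The theorem rests on an observability estimate at a single frequency $1/h$, in which the observation set may depend on $h$. We write $P_h=h^2\Delta+1$, and $\|\cdot\|$ for the norm of $L^2(M)$.

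\begin{defn}
Let $T>0$ and $0<\kappa<1$. A measurable set $\omega\subset M$ is \emph{$(T,\kappa)$-controlling at scale $r$} if for every geodesic $\gamma$ there is a set of times $t\in[0,T]$, of measure at least $\kappa$, for which $\omega$ contains a ball of radius $\kappa r$ centered in $B(\gamma(t),r)$.
\end{defn}

\begin{thm}\label{thm:uniform}
There exist $C,h_0>0$, depending only on $(M,g)$, $T$ and $\kappa$, such that if $0<h<h_0$ and $\omega$ is $(T,\kappa)$-controlling at scale $\sqrt h$, then
\begin{equation}\label{eq:uniform}
\|u\|\le C\big(\|u\|_{L^2(\omega)}+h^{-1}\|P_hu\|\big),\qquad u\in H^2(M).
\end{equation}
\end{thm}

We do not prove the conjecture for all bounded dampings. What we obtain without any regularity assumption is the following, where $a_\ell(x)$ denotes the mean value of $a$ over $B(x,\ell)$.

\begin{cor}\label{cor:mollified}
Let $0\le a\in L^\infty(M)$ satisfy~\eqref{GGCC}, and let $0<\kappa<1$. Then there is $C>0$ such that, for all small $h$ and all $u\in H^2(M)$,
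\[
\|u\|^2\le C\Big(\int_Ma_{\kappa\sqrt h}\,|u|^2\d x+h^{-2}\|P_hu\|^2\Big).
\]
\end{cor}

This may be compared with the uncertainty principle of Green, Jaye and Mitkovski~\cite{GJM} on $\R^d$. There the observation set is enlarged by a fixed amount, whereas here the enlargement shrinks with the frequency.

\subsection{Stabilization on Zoll Manifolds and on Surfaces}

We give two applications of Theorem~\ref{thm:main}. Let $\Phi_t$ be the geodesic flow on the unit tangent bundle $SM$, and let $\gamma_\rho$ be the geodesic issued from $\rho\in SM$. We use the elementary Lemma~\ref{lem:lines} below to check~\eqref{GGCC}. A domain with $C^1$ boundary is understood to lie locally on one side of its boundary.

The first application removes from Theorem~\ref{thm:Zhu} the symmetry assumption, as well as the restriction on the dimension in its second part. Recall that $M$ is \emph{Zoll} if $\Phi_L=\Id$ for some $L>0$.

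\begin{cor}
Let $M$ be a Zoll manifold, and let $\Omega\subset M$ be a domain whose boundary $\Gamma$ is a non-empty smooth totally geodesic hypersurface. Then $1_\Omega$ strongly stabilizes~\eqref{eq:damped}.
\end{cor}

\begin{proof}
The submanifold $S\Gamma\subset SM$ is invariant under the flow and has codimension two, so $SM\setminus S\Gamma$ is connected. The vectors in $SM\setminus S\Gamma$ whose geodesic meets $\Gamma$ form a non-empty set. This set is relatively closed by periodicity, and it is open because such geodesics cross $\Gamma$ transversally. Hence every $\gamma=\gamma_\rho$ with $\rho\notin S\Gamma$ crosses $\Gamma$, and enters $\Omega$.

Let $(t_1,t_2)$ be a component of $\gamma^{-1}(\Omega)$, and let $s$ be the signed distance to $\Gamma$, positive in $\Omega$. The Hessian of $s$ vanishes on $\Gamma$, so it is bounded by $C|s|$ in a collar. If $t_2-t_1$ is smaller than the width of the collar, then $\sigma=s\circ\gamma$ is positive on $(t_1,t_2)$, vanishes at both ends, and satisfies $|\sigma''|\le C\sigma$. It follows that $\max\sigma\le C(t_2-t_1)^2\max\sigma$. Thus $t_2-t_1$ is bounded below independently of $\rho$, and so is $\int_0^L1_\Omega(\gamma_\rho(t))\d t$. We conclude by Lemma~\ref{lem:lines}(1) and Theorem~\ref{thm:main}.
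\end{proof}

On surfaces we obtain an explicit criterion.

\begin{cor}
Let $d=2$, and let $\Omega$ be a domain with $C^1$ boundary and inner normal $\nu$. Then $1_\Omega$ strongly stabilizes~\eqref{eq:damped} if and only if, for every geodesic $\gamma:\R\to M\setminus\Omega$ and every non-zero Jacobi field $J$ normal to $\gamma$, the set
\[
\Lambda(\gamma,J)=\{t\in\R:\ \gamma(t)\in\partial\Omega,\ \langle J(t),\nu\rangle>0\}
\]
has positive measure.
\end{cor}

\begin{proof}
Suppose that $\Lambda(\gamma,J)$ is null for such a pair. Since $\gamma$ avoids $\Omega$, it is tangent to $\partial\Omega$ at each contact, and there $|\langle J,\nu\rangle|=|J|$. The zeros of $J$ are isolated, so $\langle J,\nu\rangle<0$ at almost every contact time. Let $\gamma_\varepsilon$ be a variation of $\gamma$ through geodesics, with variation field $J$. For almost every $t$ we have $\gamma_\varepsilon(t)\notin\overline\Omega$ for all small $\varepsilon>0$. By dominated convergence and Lemma~\ref{lem:lines}(2), condition~\eqref{GGCC} fails.

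Conversely, suppose that~\eqref{GGCC} fails. By Lemma~\ref{lem:lines}(1), the decreasing sets
\[
W_k=\Big\{\rho:\ \int_{-k}^k1_\Omega(\gamma_\rho(t))\d t<1/k\Big\}
\]
have positive measure. By compactness, there is $\rho$ whose neighborhoods all meet every $W_k$ in positive measure. Put $\gamma=\gamma_\rho$, and choose $\rho_k\in W_{k+1}$ tending to $\rho$ and lying outside its orbit. After moving $\rho_k$ along the flow for a time $o(1)$, we may assume that $\rho_k\in W_k$ is based on the geodesic orthogonal to $\gamma$ at $\gamma(0)$. Along a subsequence we then have, in local coordinates,
\[
\gamma_{\rho_k}(t)=\gamma(t)+\varepsilon_kJ(t)+o(\varepsilon_k),\qquad\varepsilon_k=\dist(\rho_k,\rho)>0,
\]
for a non-zero normal Jacobi field $J$. If $t\in\gamma^{-1}(\Omega)\cup\Lambda(\gamma,J)$, then $\gamma_{\rho_k}(t)\in\Omega$ for all large $k$. By Fatou's lemma this set of times is null. Hence the open set $\gamma^{-1}(\Omega)$ is empty, and $\Lambda(\gamma,J)$ is null.
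\end{proof}

On a flat torus one can take $J$ constant, and so a grazing geodesic must be damped on both of its sides, as in~\cite{BG}. Along the equator of a sphere every normal Jacobi field changes sign, which is why one side suffices.

\subsection{Strategy of Proof}

Put $r=\sqrt h$, the width of a Gaussian beam of frequency $1/h$. The proof has four steps.

\paragraph{\textbf{Step 1}}
Reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:uniform}. If $a$ is tame and satisfies~\eqref{GGCC}, then $\{a\ge\delta\}\cup Z_r$ is controlling at scale $r$. The set $Z_r$ is then discarded by Sogge's $L^q$ estimate~\cite{Sogge}.

\paragraph{\textbf{Step 2}}
Suppose that~\eqref{eq:uniform} fails along a sequence of quasimodes. By averaging over $SM$, we select for each of them a geodesic along which its mass, measured at scale $r$, dominates both the error terms and a weighted sum of the nearby masses. This is in the spirit of the choice of good cubes in Kovrijkine's proof~\cite{Kovrijkine} of the Logvinenko--Sereda theorem.

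\paragraph{\textbf{Step 3}}
Rescale around the selected geodesics. The limit is a non-zero solution of the Schr\"odinger equation which classically describes Gaussian beams (see~\cite{Ralston}). In~\cite{Zhu}, this rescaling is performed at the equator after separation of variables. In~\cite{BG,Rouveyrol}, concentration at this scale is excluded by an estimate specific to tori; both papers refer to separate work of Burq on this regime, which we have not been able to consult. Our limit is only a tempered distribution. This is what allows us to treat all rates of concentration at once.

\paragraph{\textbf{Step 4}}
The limit vanishes on a fixed ball for a set of times of positive measure, and we show that it must then be zero. We use a lens transform (see for instance~\cite{Carles}) and the Poisson inequality, as in the theorem of F.~and M.~Riesz. The metric need not be analytic, because the resulting error is absorbed by a small complex shift of time.

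\section{Proof of Theorem~\ref{thm:main}}

\subsection{Geometry of Thin Tubes}

Fix $T>0$, and let $\gamma:[0,T]\to M$ be a geodesic. For small $r$, the time which $\gamma$ spends in $B(x,r)$ is at least $r/2$ if $x\in\T_{r/2}(\gamma)$. It is always at most $Cr$, because $\gamma$ is a union of a bounded number of minimizing arcs. By Fubini's theorem, for measurable $b\ge0$,
\begin{equation}\label{eq:tubes}
\frac r2\int_{\T_{r/2}(\gamma)}b\d x\le\int_0^T\int_{B(\gamma(t),r)}b\d x\d t\le Cr\int_{\T_r(\gamma)}b\d x.
\end{equation}
In particular $|\T_r(\gamma)|$ is comparable to $r^{d-1}$. So~\eqref{GGCC} says that for some $T,c>0$,
\begin{equation}\label{eq:GGCC2}
\int_{\T_r(\gamma)}a\d x\ge cr^{d-1}
\end{equation}
for all small $r$ and all segments $\gamma$ of length $T$. We may take $T$ to be an integer.

\begin{lem}\label{lem:lines}
Let $0\le a\in L^\infty(M)$.
\begin{enumerate}
\item If for some $T,c>0$ we have $\int_0^Ta(\gamma_\rho(t))\d t\ge c$ for almost every $\rho\in SM$, then $a$ satisfies~\eqref{GGCC}.
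\item If $a$ satisfies~\eqref{GGCC}, then for some $T,c>0$ we have $\int_0^Ta_r(\gamma(t))\d t\ge c$ for all geodesics $\gamma$ and all small $r$. In particular, if $a=1_\Omega$, every geodesic spends a time at least $c$ in $\overline\Omega$ during $[0,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Equip $SM$ with the Sasaki metric, and fix $\rho$. For a small constant $\varepsilon$ and all $t\in[0,T]$, the flow $\Phi_t$ maps $U=B(\rho,\varepsilon r)$ into $B(\Phi_t\rho,r)$. The latter ball lies above $B(\gamma_\rho(t),r)$ and meets each fiber in a set of measure $O(r^{d-1})$. The flow preserves the Liouville measure $\mathrm d\rho$, so by~\eqref{eq:tubes},
\[
r^{2d-1}\lesssim\int_U\int_0^Ta(\gamma_{\rho'}(t))\d t\d\rho'\lesssim r^{d-1}\int_0^T\int_{B(\gamma_\rho(t),r)}a\d x\d t\lesssim r^d\int_{\T_r(\gamma_\rho)}a\d x.
\]
(2) The first claim follows from~\eqref{eq:tubes} and~\eqref{eq:GGCC2}. For the second, note that $a_r\le1$ vanishes outside the $r$-neighborhood of $\Omega$, and let $r\to0$.
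\end{proof}

\subsection{Reduction to Observability from Controlling Sets}

From now on $r=\sqrt h$. We use the following standard criterion.

\begin{prop}[{\cite[Proposition~A.5]{BG}}]\label{prop:resolvent}
Let $0\le a\in L^\infty(M)$ with $\int_Ma\d x>0$. Then $a$ strongly stabilizes~\eqref{eq:damped} if and only if there exist $C,h_0>0$ such that
\begin{equation}\label{eq:resolvent}
\|u\|\le C\big(\|a^{1/2}u\|+h^{-1}\|P_hu\|\big),\qquad0<h<h_0,\quad u\in H^2(M).
\end{equation}
\end{prop}

\begin{lem}\label{lem:small}
For $0<h\le1$, $u\in H^2(M)$ and measurable $Z\subset M$,
\[
\|u\|_{L^2(Z)}\le C\big(r^{1-d}|Z|\big)^{\frac1{d+1}}\big(\|u\|+h^{-1}\|P_hu\|\big).
\]
\end{lem}

\begin{proof}
Let $q=\frac{2(d+1)}{d-1}$, $\sigma=\frac{d-1}{2(d+1)}$ and $\Pi_j=1_{[j,j+1)}(\sqrt{-\Delta})$. Sogge's theorem~\cite{Sogge} states that $\|\Pi_ju\|_{L^q}\le C(1+j)^\sigma\|\Pi_ju\|$ for all integers $j\ge0$. Put $\lambda=1/h$. By the Cauchy--Schwarz inequality,
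\[
\|u\|_{L^q}^2\le C\sum_j\frac{(1+j)^{2\sigma}}{(1+|j-\lambda|)^2}\ \sum_j(1+|j-\lambda|)^2\|\Pi_ju\|^2.
\]
The first sum is $O(\lambda^{2\sigma})$, since $2\sigma<1$. The second is $O(\|u\|^2+h^{-2}\|P_hu\|^2)$, since $|\mu-\lambda|\le h^{-1}|1-h^2\mu^2|$ for $\mu\ge0$. We conclude by H\"older's inequality, using $\frac12-\frac1q=\frac1{d+1}$ and $\lambda^\sigma=r^{\frac{1-d}{d+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:uniform}]
Necessity is Theorem~\ref{thm:necessary}. Suppose that $a$ is tame and satisfies~\eqref{eq:GGCC2} with an integer $T$. For $\delta>0$, take $\kappa,X_r,Z_r$ from Definition~\ref{def:tame}. Given a geodesic $\gamma:[0,T]\to M$, set
\[
Y=\{x\in\T_{r/2}(\gamma)\setminus X_r:\ a(x)\ge2\delta\}.
\]
For small $r$,
\[
c(r/2)^{d-1}\le\int_{\T_{r/2}(\gamma)}a\d x\le2\delta|\T_{r/2}(\gamma)|+\|a\|_{L^\infty}\big(T\delta r^{d-1}+|Y|\big).
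\]
We fix $\delta$ so small that this gives $|Y|\ge c_1r^{d-1}$, with $c_1>0$ independent of $r$ and $\gamma$. By~\eqref{eq:tubes} with $b=1_Y$, the set of $t\in[0,T]$ for which $B(\gamma(t),r)$ meets $Y$ has measure at least some constant $c_2>0$. Moreover, for $x\in Y$, property~(1) of Definition~\ref{def:tame} gives
\[
B(x,\kappa r)\subset\omega_r:=\{a\ge\delta\}\cup Z_r.
\]
Thus $\omega_r$ is $(T,\min(\kappa,c_2))$-controlling at scale $r$ for all small $r$. Theorem~\ref{thm:uniform} yields
\[
\|u\|\le C\big(\delta^{-1/2}\|a^{1/2}u\|+\|u\|_{L^2(Z_r)}+h^{-1}\|P_hu\|\big),
\]
with $C$ independent of $h$. By Lemma~\ref{lem:small}, the middle term is $o(1)(\|u\|+h^{-1}\|P_hu\|)$ as $h\to0$. Absorbing it, we obtain~\eqref{eq:resolvent}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mollified}, assuming Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:lines}(2), there is $c>0$ such that, for small $r$ and every $\gamma$, we have $a_{\kappa r/2}(\gamma(t))\ge c$ on a subset of $[0,T]$ of measure at least $c$. For such $t$ we have $a_{\kappa r}\ge c'$ on $B(\gamma(t),\kappa r/2)$, where $c'>0$ is a constant. So the set $\{a_{\kappa r}\ge c'\}$ is $(T,\min(c,\kappa/2))$-controlling at scale $r$.
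\end{proof}

\subsection{Observability from Controlling Sets}

It remains to prove Theorem~\ref{thm:uniform}. By density we may restrict ourselves to smooth functions $u$.

\subsubsection{Local Masses of a Quasimode}

Let $\iota$ be half of the injectivity radius of $M$. For a function $w$ on $M$ and $x\in M$, put
\[
w_x(z)=w(\exp_x(rz)),\qquad z\in T_xM,\quad|z|<\iota/r.
\]
Let $B_R$ be the ball of radius $R$ centered at the origin of $T_xM$. Comparing volumes and using Fubini's theorem, we find for $0<Rr\le\iota$ that
\begin{equation}\label{eq:fubini}
C^{-1}R^d\|w\|^2\le\int_M\|w_x\|_{L^2(B_R)}^2\d x\le CR^d\|w\|^2.
\end{equation}
For $\rho=(x,\xi)\in SM$ and $\psi\in C_c^\infty(B_R)$, define
\[
[w,\psi]_\rho=\int_{T_xM}e^{-i\xi\cdot z/r}w_x(z)\psi(z)\d z,\qquad
N_R(w,\rho)=\big\|1_{B_R}e^{-i\xi\cdot z/r}w_x\big\|_{H^{-d}(T_xM)}.
\]
The function $N_R(w,\cdot)$ is continuous, and
\begin{equation}\label{eq:duality}
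|[w,\psi]_\rho|\le N_R(w,\rho)\|\psi\|_{H^d}.
\end{equation}

\begin{lem}\label{lem:upper}
For $w\in L^2(M)$ and $1\le R\le\iota/r$,
\[
\int_{SM}N_R(w,\rho)^2\d\rho\le CR^dr^{d-1}\|w\|^2.
\]
\end{lem}

\begin{proof}
A sphere of radius $1/r$ meets any unit cube in a set of bounded area. Hence
\[
\int_{S_xM}(1+|\zeta-\xi/r|^2)^{-d}\d\xi\le Cr^{d-1}
\]
uniformly in $\zeta\in T_xM$. By Plancherel's theorem, the integral of $N_R^2$ over $S_xM$ is at most $Cr^{d-1}\|w_x\|_{L^2(B_R)}^2$. Now apply~\eqref{eq:fubini}.
\end{proof}

Fix a radial function $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $\chi_\zeta(z)=\chi(z)e^{-i\zeta\cdot z}$.

\begin{lem}\label{lem:lower}
There exist $L\ge1$ and $c>0$ with the following property. If $h$ is small and $\|P_hu\|\le h\|u\|$, then the function
\[
m(u,\rho)=\int_{|\zeta|\le L}\big|[u,\chi_\zeta]_\rho\big|^2\d\zeta
\]
satisfies $\int_{SM}m(u,\rho)\d\rho\ge cr^{d-1}\|u\|^2$.
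\end{lem}

\begin{proof}
Put $f=h^{-1}P_hu=(r^2\Delta+r^{-2})u$. We have $\|f\|\le\|u\|$, and elliptic regularity gives $\|h\nabla u\|+\|h^2\nabla^2u\|\le C\|u\|$. In normal coordinates the metric is Euclidean up to second order. Therefore, on $B_1$,
\[
\big|(\Delta_z+r^{-2})u_x-f_x\big|\le Cr^2\big(|\nabla_z^2u_x|+|\nabla_zu_x|\big)\le C\big(h^2|\nabla^2u|+h|\nabla u|\big)_x.
\]
The commutator $[\Delta_z,\chi]u_x$ is bounded pointwise by $Cr^{-1}(h|\nabla u|+|u|)_x$. So~\eqref{eq:fubini} gives
\[
\int_M\|(\Delta_z+r^{-2})(\chi u_x)\|_{L^2}^2\d x\le Cr^{-2}\|u\|^2.
\]
Since $\big||\eta|^2-r^{-2}\big|\ge r^{-1}\big||\eta|-r^{-1}\big|$, Plancherel's theorem yields
\[
\int_M\int\big||\eta|-r^{-1}\big|^2|\widehat{\chi u_x}(\eta)|^2\d\eta\d x\le C\|u\|^2.
\]
By~\eqref{eq:fubini}, the same integral without the weight is at least $c\|u\|^2$. Thus, for a large constant $L$, the region $\big||\eta|-r^{-1}\big|\le L/2$ contributes at least $c\|u\|^2/2$ to it. For $\eta$ in this region, the set of $\xi\in S_xM$ with $|\eta-\xi/r|\le L$ contains a cap of radius $r/2$, and so has measure $\gtrsim r^{d-1}$. As $[u,\chi_\zeta]_\rho=\widehat{\chi u_x}(\zeta+\xi/r)$, the lemma follows from Fubini's theorem.
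\end{proof}

\subsubsection{Selection of a Geodesic}

Suppose that Theorem~\ref{thm:uniform} is false. Then there are $h_k\to0$, sets $\omega_k$ which are $(T,\kappa)$-controlling at scale $r_k=\sqrt{h_k}$, and smooth functions $u_k$, such that
\[
\|u_k\|=1,\qquad\|f_k\|+\|b_k\|\le1/k,\qquad\text{where}\quad f_k=h_k^{-1}P_{h_k}u_k,\quad b_k=1_{\omega_k}u_k.
\]
We write $h$ and $r$ for $h_k$ and $r_k$, and we put $I=[0,T]$. From now on $R$ denotes a power of two, $R\ge1$. Set
\[
G_k(\rho)=\sum_{R\le\iota/r}R^{-d-1}\big(N_R(u_k,\rho)^2+k^2N_R(f_k,\rho)^2+k^2N_R(b_k,\rho)^2\big).
\]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, there is $C_0$ such that $\int_{SM}G_k\d\rho<C_0\int_{SM}m(u_k,\rho)\d\rho$ for large $k$. Since the flow preserves $\mathrm d\rho$, there exists $\rho_k\in SM$ such that
\[
\int_IG_k(\Phi_t\rho_k)\d t<C_0\int_Im(u_k,\Phi_t\rho_k)\d t.
\]
In particular the right-hand side is positive. We abandon the normalization $\|u_k\|=1$, and multiply $u_k,f_k,b_k$ by a common constant so that
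\begin{equation}\label{eq:normalization}
\int_Im(u_k,\Phi_t\rho_k)\d t=1.
\end{equation}
With the abbreviation $N_R(w;t)=N_R(w,\Phi_t\rho_k)$, we then have for all $R\le\iota/r$
\begin{equation}\label{eq:selected}
\int_I\big(N_R(u_k;t)^2+k^2N_R(f_k;t)^2+k^2N_R(b_k;t)^2\big)\d t\le C_0R^{d+1}.
\end{equation}

\subsubsection{Reduction to a Schr\"odinger Equation}

Let $\gamma_k=\gamma_{\rho_k}$. Choose a parallel orthonormal frame $e_1=\dot\gamma_k,e_2,\dots,e_d$ along $\gamma_k$, and use it to identify $T_{\gamma_k(t)}M$ with $\R^d$. Passing to a subsequence, we assume that the frames at $t=0$ converge. We write $z=(z_1,z')\in\R\times\R^{d-1}$. The Fermi coordinates
\[
\Psi_k(s,Y)=\exp_{\gamma_k(s)}\Big(\sum_{j\ge2}Y_je_j(s)\Big)
\]
define a local diffeomorphism near the axis $Y=0$, which is all that we need. In these coordinates (see~\cite{MM}),
\begin{equation}\label{eq:fermi}
g^{11}=1+K_k(s)Y\cdot Y+O(|Y|^3),\qquad g^{ij}=\delta_{ij}+O(|Y|^2)\quad\text{for }(i,j)\ne(1,1).
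\end{equation}
Here $K_k(s)$ is the real symmetric matrix of the curvature operator along $\gamma_k$, and it converges smoothly to a limit $K(s)$. All coefficients are bounded in $C^\infty$ uniformly in $k$. The Christoffel symbols vanish on the axis, so the first-order coefficients of $\Delta$ are $O(|Y|)$.

For a function $w$ on $M$, define
\[
\B_kw(t,z)=e^{-i(t+rz_1)/h}\,w\big(\Psi_k(t+rz_1,rz')\big),
\]
and put $V_k=\B_ku_k$. The bracket $\langle\cdot,\cdot\rangle$ will denote the bilinear pairing with test functions.

\begin{lem}\label{lem:blowup}
Fix $R$, and let $k$ be large.
\begin{enumerate}
\item On $I\times B_R$ we have $\partial_{z_1}V_k=r\pt V_k$, and
\begin{equation}\label{eq:Vk}
\big(2i\pt+\Delta_z-K_k(t)z'\cdot z'+rA_k\big)V_k=\B_kf_k.
\end{equation}
Here $A_k$ is a differential operator of order two in $z$, whose coefficients are bounded in $C^\infty(I\times B_R)$ uniformly in $k$.
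\item For $w\in L^2(M)$, $\psi\in C_c^\infty(B_R)$ and $t\in I$,
\begin{equation}\label{eq:comparison}
\big|\langle\B_kw(t),\psi\rangle-e^{-it/h}[w,\psi]_{\Phi_t\rho_k}\big|\le C_R\,r\,N_{2R}(w;t)\|\psi\|_{C^{d+1}}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first identity holds because $V_k$ depends on $t$ and $z_1$ only through $t+rz_1$. The map $\B_k$ transforms $h\partial_s$ into $i+r\partial_{z_1}$, and $h\partial_{Y_j}$ into $r\partial_{z_j}$. Let $O(r^3)$ stand for $r^3$ times an operator of the same type as $A_k$. By~\eqref{eq:fermi}, the operator $P_h$ is transformed into
\begin{align*}
&1+\big(1+r^2K_k(t)z'\cdot z'\big)(i+r\partial_{z_1})^2+r^2\Delta_{z'}+O(r^3)\\
&\qquad=2ir\partial_{z_1}+r^2\big(\Delta_z-K_k(t)z'\cdot z'\big)+O(r^3).
\end{align*}
Divide by $h=r^2$, and use the first identity.

(2) Consider the transition map $\Theta(Z)=\exp_{\gamma_k(t)}^{-1}\Psi_k(t+Z_1,Z')$. It fixes the origin, and its differential there is the identity. Its second derivatives vanish at the origin, because the Christoffel symbols of both charts do. So $\Theta(Z)=Z+O(|Z|^3)$. Consequently $\theta(z)=r^{-1}\Theta(rz)$ and its inverse are equal to $z+O(r^2)$ in $C^\infty(B_{2R})$, uniformly in $k$ and $t$. Since
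\[
\B_kw(t,z)=e^{-it/h}e^{-iz_1/r}w_{\gamma_k(t)}(\theta(z)),
\]
a change of variables gives $\langle\B_kw(t),\psi\rangle=e^{-it/h}[w,\tilde\psi]_{\Phi_t\rho_k}$, where
\[
\tilde\psi(z)=e^{i(z_1-\theta^{-1}(z)_1)/r}\,\psi(\theta^{-1}(z))\,|\det D\theta^{-1}(z)|.
\]
The phase is $O(r)$ in $C^\infty$. Thus $\tilde\psi\in C_c^\infty(B_{2R})$ and $\|\tilde\psi-\psi\|_{H^d}\le C_Rr\|\psi\|_{C^{d+1}}$. Now apply~\eqref{eq:duality}.
\end{proof}

We say that $v$ is a \emph{tempered solution} of
\begin{equation}\label{eq:schrodinger}
2i\pt v+\Delta_yv-\big(K(t)y\cdot y\big)v=0,\qquad t\in I,\quad y\in\R^{d-1},
\end{equation}
if $t\mapsto v(t)\in\mathcal S'(\R^{d-1})$ is weakly continuous, is bounded by one Schwartz seminorm uniformly in $t$, and satisfies~\eqref{eq:schrodinger} in the sense of distributions. It is then weakly $C^1$ in $t$.

\begin{prop}\label{prop:limit}
There exist a tempered solution $v\not\equiv0$ of~\eqref{eq:schrodinger}, a ball $D\subset\R^{d-1}$, and a set $\Lambda\subset I$ of positive measure, such that $v(t)=0$ on $D$ for every $t\in\Lambda$.
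\end{prop}

\begin{proof}
\emph{Compactness.} Fix $R$, and let $\psi\in C_c^\infty(B_R)$. We have $\|\psi\|_{H^d}\le CR^{d/2}\|\psi\|_{C^d}$. So~\eqref{eq:duality}, \eqref{eq:selected} and~\eqref{eq:comparison} give, for $k$ larger than some $k_R$,
\[
|\langle V_k(t),\psi\rangle|+k|\langle\B_kf_k(t),\psi\rangle|\le n_{k,R}(t)\|\psi\|_{C^{d+1}},\qquad\|n_{k,R}\|_{L^2(I)}\le CR^{d+1}.
\]
The function $n_{k,R}$ does not depend on $\psi$, and $C$ depends neither on $k$ nor on $R$. Pairing~\eqref{eq:Vk} with $\psi$, we obtain
\begin{equation}\label{eq:weak}
2i\frac{\mathrm d}{\mathrm dt}\langle V_k,\psi\rangle+\big\langle V_k,(\Delta_z-K_k(t)z'\cdot z')\psi\big\rangle=\varepsilon_k(t,\psi),
\end{equation}
where $\|\varepsilon_k(\cdot,\psi)\|_{L^2(I)}\le C_R(r+1/k)\|\psi\|_{C^{d+3}}$. After increasing $k_R$, it follows that
\begin{equation}\label{eq:H1}
\|\langle V_k,\psi\rangle\|_{H^1(I)}\le CR^{d+3}\|\psi\|_{C^{d+3}},\qquad k\ge k_R.
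\end{equation}

The embedding $H^1(I)\subset C(I)$ is compact. We apply a diagonal argument to a countable dense family of test functions, and extend by~\eqref{eq:H1}. Along a subsequence, $\langle V_k(t),\psi\rangle$ then converges uniformly on $I$ to a limit $\langle V(t),\psi\rangle$, for every $\psi\in C_c^\infty(\R^d)$. This limit satisfies
\[
|\langle V(t),\psi\rangle|\le CR^{d+3}\|\psi\|_{C^{d+3}},\qquad t\in I,\quad\psi\in C_c^\infty(B_R).
\]
A dyadic partition of unity shows that $V(t)$ is tempered, uniformly in $t$. Next,
\[
\langle V_k,\partial_{z_1}\psi\rangle=-r\frac{\mathrm d}{\mathrm dt}\langle V_k,\psi\rangle\longrightarrow0\quad\text{in }L^2(I).
\]
So $V(t)$ does not depend on $z_1$, that is, $V(t)=1\otimes v(t)$. Passing to the limit in~\eqref{eq:weak}, we see that $v$ is a tempered solution of~\eqref{eq:schrodinger}.

\emph{The limit is not zero.} The functions $\chi_\zeta$ with $|\zeta|\le L$ form a bounded subset of $C_c^\infty(B_1)$. By~\eqref{eq:normalization}, \eqref{eq:selected}, \eqref{eq:comparison} and dominated convergence,
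\[
\int_I\int_{|\zeta|\le L}|\langle V(t),\chi_\zeta\rangle|^2\d\zeta\d t=1.
\]

\emph{The limit vanishes on a ball.} Let $\mathcal Z\subset B_1$ be a finite set such that every point of $B_1$ is within $\kappa/4$ of $\mathcal Z$. For $p\in\mathcal Z$, let $\Lambda_k(p)$ be the closed set of $t\in I$ such that $(u_k-b_k)_{\gamma_k(t)}=0$ almost everywhere on $B(p,\kappa/4)$.

Suppose that $\omega_k$ contains the ball of radius $\kappa r$ centered at $\exp_{\gamma_k(t)}(rz)$, with $|z|<1$. Choose $p\in\mathcal Z$ with $|p-z|\le\kappa/4$. For large $k$ the exponential map is $2$-Lipschitz on $B_{2r}$, and so $t\in\Lambda_k(p)$. Since $\omega_k$ is controlling, the union of the sets $\Lambda_k(p)$ has measure at least $\kappa$. After a further extraction, there is a fixed $p$ such that $|\Lambda_k(p)|\ge\kappa/\#\mathcal Z$, and $1_{\Lambda_k(p)}$ converges weakly-$*$ in $L^\infty(I)$ to some $\vartheta\ge0$. Note that $\int_I\vartheta\d t>0$.

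Let $\psi\in C_c^\infty(B(p,\kappa/4))$. For $t\in\Lambda_k(p)$ we have $[u_k,\psi]_{\Phi_t\rho_k}=[b_k,\psi]_{\Phi_t\rho_k}$, and therefore
\[
|\langle V_k(t),\psi\rangle|\le C_\psi\big(N_2(b_k;t)+rN_4(u_k;t)\big).
\]
By~\eqref{eq:selected}, the right-hand side tends to zero in $L^2(I)$. The convergence of $\langle V_k,\psi\rangle$ is uniform, so $\int_I\vartheta(t)|\langle V(t),\psi\rangle|^2\d t=0$. By continuity, $\langle V(t),\psi\rangle=0$ on the support $\Lambda$ of the measure $\vartheta\d t$. This set has positive Lebesgue measure and does not depend on $\psi$. We take $D=B(p',\kappa/4)$, where $p=(p_1,p')$.
\end{proof}

\subsubsection{Unique Continuation}

The next proposition contradicts Proposition~\ref{prop:limit}. It therefore completes the proof of Theorem~\ref{thm:uniform}, and with it that of Theorem~\ref{thm:main}.

\begin{prop}
Let $K(t)$ be a smooth real symmetric matrix, and let $v$ be a tempered solution of~\eqref{eq:schrodinger}. If $v(t)$ vanishes on a fixed ball $D$ for all $t$ in a set $\Lambda$ of positive measure, then $v\equiv0$.
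\end{prop}

\begin{proof}
Put $n=d-1$. We first remove the potential near a time $t_0\in I$. Let $J$ be the matrix solution of
\[
J''+KJ=0,\qquad J(t_0)=\Id,\quad J'(t_0)=0.
\]
It is invertible for $|t-t_0|\le\tau$, with $\tau>0$ independent of $t_0$. The matrix $Q=J'J^{-1}$ is symmetric, and it satisfies $Q'+Q^2+K=0$ and $(\log\det J)'=\operatorname{tr}Q$. Define $w$ by
\[
v(t,y)=(\det J(t))^{-1/2}e^{iQ(t)y\cdot y/2}\,w(t,J(t)^{-1}y).
\]
Then $w(t)$ is tempered, uniformly in $t$. Substitution in~\eqref{eq:schrodinger} gives
\[
2i\pt w+\sum_{j,l}S'_{jl}(t)\partial_j\partial_lw=0,\qquad S(t)=\int_{t_0}^t\big(J(s)^{\mathsf T}J(s)\big)^{-1}\d s.
\]
Since $J(t)=\Id+O(|t-t_0|^2)$, we obtain
\begin{equation}\label{eq:lens}
\widehat w(t)=e^{-iS(t)\xi\cdot\xi/2}\,\widehat v(t_0),\qquad S(t)=(t-t_0)\Id+O(|t-t_0|^3).
\end{equation}
In particular, if $v$ vanishes at one time, it vanishes at all times within $\tau$ of it, and hence on $I$.

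Now let $t_0$ be a density point of $\Lambda$, and translate time so that $t_0=0$. It suffices to prove that $v(0)=0$. Write $D=B(y_0,3\ell)$. For small $t\in\Lambda$, the distribution $w(t)$ vanishes on $J(t)^{-1}D\supset B(y_0,2\ell)$. Fix $y\in B(y_0,\ell)$, and define
\[
F(s)=(2\pi)^{-n}\big\langle\widehat v(0),e^{iy\cdot\xi-is|\xi|^2/2}\big\rangle,\qquad\operatorname{Im}s<0.
\]
This function is holomorphic. As $v(0)$ is tempered, there is an integer $N$ such that
\begin{equation}\label{eq:growth}
|F(s)|\le C(1+|s|)^N\big(1+|\operatorname{Im}s|^{-1}\big)^N.
\end{equation}

Let $\varepsilon>0$ be small, and let $t\in\Lambda_\varepsilon:=\Lambda\cap[-\varepsilon^{1/3},\varepsilon^{1/3}]$. By~\eqref{eq:lens},
\[
e^{-i(t-i\varepsilon)|\xi|^2/2}\,\widehat v(0)=e^{-\Xi\xi\cdot\xi/2}\,\widehat w(t),\qquad\Xi=\varepsilon\Id+i\big(t\,\Id-S(t)\big)=\varepsilon(\Id+iY),
\]
where $Y$ is real, symmetric, and bounded independently of $t$ and $\varepsilon$. Thus
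\[
F(t-i\varepsilon)=(2\pi)^{-n/2}(\det\Xi)^{-1/2}\big\langle w(t),e^{-\Xi^{-1}(y-\cdot)\cdot(y-\cdot)/2}\big\rangle.
\]
We have $|\det\Xi|\ge\varepsilon^n$, $\|\Xi^{-1}\|\le1/\varepsilon$, and
\[
\operatorname{Re}\Xi^{-1}=\varepsilon^{-1}(\Id+Y^2)^{-1}\ge c\,\varepsilon^{-1}\Id.
\]
Since $w(t)$ vanishes on $B(y,\ell)$, we may multiply the Gaussian by a fixed smooth function which is zero on $B(y,\ell/2)$ and equal to $1$ outside $B(y,3\ell/4)$. Every Schwartz seminorm of the product is $O(e^{-c/\varepsilon})$, for some $c>0$. Therefore, with a smaller $c$,
\begin{equation}\label{eq:smallness}
|F(t-i\varepsilon)|\le Ce^{-c/\varepsilon},\qquad t\in\Lambda_\varepsilon.
\end{equation}

By~\eqref{eq:growth}, the function $F_\varepsilon(s)=(s-i)^{-N}F(s-i\varepsilon)$ is holomorphic near the closed lower half-plane, and is bounded on that half-plane by $C\varepsilon^{-N}$. Also $|\Lambda_\varepsilon|\ge\varepsilon^{1/3}$ for small $\varepsilon$, because $0$ is a density point. The Poisson inequality for bounded holomorphic functions and~\eqref{eq:smallness} give
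\[
\log|F_\varepsilon(-i)|\le\frac1\pi\int_\R\frac{\log|F_\varepsilon(t)|}{1+t^2}\d t\le C+N\log\frac1\varepsilon-c'\varepsilon^{-2/3}.
\]
Letting $\varepsilon\to0$, we find $F(-i)=0$. But $F(-i)=(e^{\Delta/2}v(0))(y)$. So the real analytic function $e^{\Delta/2}v(0)$ vanishes on $B(y_0,\ell)$, and hence everywhere. Taking the Fourier transform, we conclude that $v(0)=0$.
\end{proof}

\appendix

\section{Tame Functions}\label{sec:tame}

Here we prove Proposition~\ref{prop:tame}. For a sum or a product of two tame functions, apply Definition~\ref{def:tame} to each of them with a smaller $\delta$. Then take the smaller of the two constants $\kappa$, and the unions of the exceptional sets. For a uniform limit, use the sets attached to a close enough approximation. Continuous functions are tame, with $X_r=Z_r=\emptyset$. Three classes remain.

\begin{proof}[Sets with porous boundary]
Let $a=1_\Omega$ with $\partial\Omega$ porous. Take $Z_r=\emptyset$, and let $X_r$ be the $\kappa r$-neighborhood of $\partial\Omega$. Only property~(2) needs proof.

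We work in a finite atlas. By porosity, there is an integer $N$ such that, when a small cube is divided into $N^d$ equal subcubes, one of them misses $\partial\Omega$. Iterating $j$ times, we cover the part of $\partial\Omega$ in a cube of side $r$ by at most $(N^d-1)^j$ cubes of side $N^{-j}r$. If $\gamma$ has length $1$, then $\T_{2r}(\gamma)$ is covered by $O(1/r)$ cubes of side $r$. With $\kappa=N^{-j}$, we obtain
\[
|X_r\cap\T_r(\gamma)|\le C(1-N^{-d})^jr^{d-1},
\]
and it suffices to take $j$ large.
\end{proof}

\begin{proof}[Sobolev functions]
Let $a\in W^{s,p}\cap L^\infty$ with $sp\ge d-1$, and put
\[
D_r(x)=r^{-d}\int_{B(x,2r)}|a(x)-a(z)|^p\d z.
\]
The Gagliardo integral of $a$ is finite, so
\[
\int_MD_r\d x\le Cr^{sp}\iint_{\dist(x,z)<2r}\frac{|a(x)-a(z)|^p}{\dist(x,z)^{d+sp}}\d x\d z=o(r^{d-1}).
\]
For fixed $\varepsilon>0$, the set $X_r=Z_r=\{D_r>\varepsilon\}$ therefore has volume $o(r^{d-1})$. This gives properties~(2) and~(3). If $x,y\notin Z_r$ and $\dist(x,y)<r$, we average the triangle inequality over $z\in B(x,r)\subset B(y,2r)$ to get
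\[
|a(x)-a(y)|^p\le C\big(D_r(x)+D_r(y)\big)\le2C\varepsilon.
\]
This gives property~(1) when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Functions of bounded variation on a surface]
We use three standard facts, for which see~\cite[Chapter~3]{AFP}. First, by the coarea formula, almost every superlevel set of a $BV$ function has finite perimeter. A bounded $BV$ function is thus a uniform limit of linear combinations of indicator functions of such sets. So we may assume that $a=1_\Omega$, and that $\mu=|D1_\Omega|$ is a finite measure. Second, the Poincar\'e inequality gives
\[
\min\big(|B\cap\Omega|,|B\setminus\Omega|\big)\le C\ell\mu(B)
\]
for balls $B$ of small radius $2\ell$. Third, by De Giorgi's structure theorem, $\mu(B(x,\ell))/(2\ell)\to1$ as $\ell\to0$ for $\mu$-almost every $x$. Hence
\[
\mu(A_\ell)\to0,\qquad\text{where}\quad A_\ell=\{x:\mu(B(x,\ell))\le\ell\}.
\]

Put $\ell=\kappa r$, choose a maximal $\ell$-separated family $(x_j)$, and let $B_j=B(x_j,2\ell)$. The balls $B(x_j,3\ell)$ have bounded overlap. Call $j$ \emph{heavy} if $\mu(B(x_j,3\ell))>\ell$, and \emph{light} otherwise. There are at most $C\mu(M)/\ell$ heavy indices. So the union of the heavy balls $B_j$ has area at most $C\mu(M)\kappa r$, and we fix $\kappa$ so that this is at most $\delta r/2$.

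For light $j$ we have $B_j\subset A_\ell$. Let $Z^j$ be whichever of $B_j\cap\Omega$ and $B_j\setminus\Omega$ has the smaller area, and let $Z_r$ be the union of these sets. Then
\[
|Z_r|\le C\ell\sum_{j\text{ light}}\mu(B_j)\le C\ell\mu(A_\ell)=o(r).
\]
Let $X_r$ be the union of $Z_r$ and the heavy balls. Properties~(2) and~(3) hold for small $r$. Finally, if $x\notin X_r$, choose $j$ with $\dist(x,x_j)<\ell$. Then $j$ is light, $B(x,\ell)\subset B_j$, and $1_\Omega$ is constant on $B_j\setminus Z_r$. This proves property~(1).
\end{proof}

\end{document}
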